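# A short proof of Kuhlmann's theorem on value groups and residue fields of rational function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kuhlmann's theorem on extending a valuation from $K$ to $K(x_1,\dots,x_n)$ with prescribed value group and residue field, in arbitrary rank and characteristic. The known proof uses Kaplansky's theory of pseudo Cauchy sequences and a separate theorem on the transcendence degree of maximal immediate extensions. We replace both by a Kronecker substitution and one estimate from linear algebra. We also give a very short proof of the companion theorem on implicit constant fields.

## 1. Introduction

For a valued field $(K,v)$, we write $vK$ for the value group, $Kv$ for the residue field, $K^h$ for the henselization and $\tilde K$ for the algebraic closure.

Let $\Gamma\supseteq vK$ be an ordered abelian group and $k\supseteq Kv$ a field. We say that $(\Gamma,k)$ is *realized over $K$ in $n$ variables* if $v$ extends to the rational function field $K(x_1,\dots,x_n)$ with value group $\Gamma$ and residue field $k$, up to isomorphism over $vK$ and $Kv$. We call $k$ *ruled* if $k=k_1(\zeta)$, where $k_1|Kv$ is finitely generated and $\zeta$ is transcendental over $k_1$.

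**Theorem 1.** *Let $(K,v)$ be any valued field, $n\ge1$ and $\Gamma\ne0$. Let $\rho$ be the rational rank of $\Gamma/vK$ and $\tau$ the transcendence degree of $k|Kv$. Then $(\Gamma,k)$ is realized over $K$ in $n$ variables in each of the following situations.*

**A.** *$n>\rho+\tau$, both $\Gamma/vK$ and $k|Kv$ are countably generated, and at least one of them is infinite.*

**B.** *$n\ge\rho+\tau$, and the following hold.*

- **(B1)** *$\Gamma/vK$ and $k|Kv$ are finitely generated.*
- **(B2)** *If $v$ is trivial on $K$, $\rho=1$ and $n=1+\tau$, then $k$ is ruled or is a simple algebraic extension of a rational function field in $\tau\geq 0$ variables over $Kv$.*
- **(B3)** *If $n=\tau$, then $k$ is ruled.*
- **(B4)** *If $\rho=\tau=0$, then $K$ has an immediate extension of transcendence degree at least $n$, or $K^h$ has an infinite separable algebraic extension $L_0$ with $vL_0\subseteq\Gamma$ and $L_0v\subseteq k$.*

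This is the main theorem of Kuhlmann's paper [K1, Theorem 1.6], with the correction and strengthening due to Blaszczok and Kuhlmann [BK2, Theorems 2.1 and 2.3]. The original (B4) allowed any infinite immediate separable algebraic extension of $K$, and that version is false [BK2, §2]. The corrected version requires the extension to remain infinite over $K^h$. It is the special case of (B4) above in which $L_0|K^h$ is immediate.

The case $n=1$ of Theorem 1 gives [K1, Theorem 1.4]. Part A for trivially valued $K$ gives the "bad places" of [K1, Theorem 1.1].

We also prove the following result [K1, Theorem 1.3]. The field $K(x)^h\cap\tilde K$ is called the *implicit constant field*.

**Theorem 2.** *Let $(K_1|K,v)$ be a countably generated separable algebraic extension of nontrivially valued fields. Then $v$ extends from $K_1$ to $\widetilde{K(x)}$, with $x$ transcendental, so that $K(x)^h\cap\tilde K=K_1^h$.*

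### Previous work

For trivially valued $K$, such constructions go back to MacLane and Schilling [MS] and to Zariski and Samuel [ZS, Ch. VI, §15]. Alexandru, Popescu and Zaharescu [APZ] obtained existence results in one variable.

To my knowledge, the only proof of the full Theorem 1 is that of [K1], as amended in [BK2]. It first treats one variable, using Kaplansky's theorems on pseudo Cauchy sequences of algebraic and transcendental type [Ka]. To add further variables it quotes a theorem asserting that certain maximal immediate extensions have infinite transcendence degree [K1, Theorem 4.1]. That theorem is proved in a separate paper [BK1]; see also [K2, Proposition 27] for the transcendental case. The proof in [BK1] refines the method of [MS]. It uses recursively defined families of lacunary series, four growth conditions and an inductive independence lemma.

The proof of Theorem 2 in [K1] treats finite and infinite extensions separately. It also needs a theory of "pure" extensions and a lifting argument for decomposition groups.

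### What is new

The theorems are known. The contribution is two arguments.

1. Proposition 4 constructs all the additional variables at once. If evaluation at a point is injective on a finite-dimensional space of polynomials, a dual basis shows that a small move of the point changes none of their values. Iterating this defines the valuation directly. Algebraic independence and immediacy then follow from the same estimate. We use no theory of pseudo Cauchy sequences, no maximal immediate extensions and nothing from [BK1].
2. For Theorem 2 we take $x$ in an ultrapower of $K_1^h$. This makes the upper bound on the implicit constant field automatic and removes the case distinction.

The elementary Lemmas 3, 5 and 6 follow [K1] and are proved here in full. The idea of recovering algebraic elements from a rapidly converging sum by Krasner's lemma is also taken from [K1]. Defining a valuation by eventually constant values goes back to Ostrowski and Kaplansky. The trace estimate in Step 2 below is the classical one showing that separable extensions are weakly cartesian [BGR, §3.5]. Elementary extensions are used to realize approximation types in [K3].

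We do not reprove the more general results of [BK1], or the separate converse and ordered-field theorems of [K1].

## 2. Standard facts

We use the following textbook facts; see [EP].

**(F1)** A valuation extends to every field extension, and its extensions to the algebraic closure are conjugate. A finite extension satisfies
$$[L:K]\ge (vL:vK)\,[Lv:Kv].$$
Hence, if $L|K$ is algebraic, then $vL/vK$ is torsion and $vK$ is cofinal in $vL$.

**(F2)** In an algebraically closed valued field, each subfield $K$ lies in a smallest henselian subfield $K^h$. The extension $K^h|K$ is separable algebraic and *immediate*, meaning that it changes neither the value group nor the residue field. Elements conjugate over a henselian field have the same value.

**(F3)** For $\gamma\ge0$ in an ordered abelian group containing $vK$, the formula
$$v\Big(\sum c_jt^j\Big)=\min_j\,(vc_j+j\gamma)$$
defines a valuation on $K(t)$. If $\gamma$ is not torsion modulo $vK$, its value group and residue field are $vK\oplus\mathbb Z\gamma$ and $Kv$. If $\gamma=0$, they are $vK$ and a rational function field in one variable over $Kv$. We call these two kinds of extension *Gauss extensions*.

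Henselizations that we compare are always taken in one algebraically closed valued field.

Write $y\sim z$ if $v(y-z)>vz$. Equivalently, $y,z\ne0$ and $v(y/z-1)>0$. This relation implies $vy=vz$, and it respects products and quotients. An extension $M|L$ is immediate if every nonzero element of $M$ is $\sim$ to an element of $L$.

**Lemma 3 (Krasner).** *Let $a$ be separable algebraic over $K$. There is $\kappa_K(a)\in vK$ such that, for $z$ in any valued extension of $K(a)$,*
$$v(z-a)>\kappa_K(a)\quad\Longrightarrow\quad a\in K(z)^h.$$

*Proof.* Choose $\kappa_K(a)\in vK$ at least as large as all $v(a'-a'')$, where $a'\ne a''$ are $K$-conjugates of $a$. By (F1), this finite set of values does not depend on the extension of $v$ to $\tilde K$.

If $a'$ is conjugate to $a$ over $K(z)^h$, then $v(z-a')=v(z-a)$. Thus $v(a-a')>\kappa_K(a)$, so $a'=a$. Since $a$ is separable, it lies in $K(z)^h$. ∎

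## 3. The construction

**Proposition 4.** *Let $(L|K,v)$ be an extension with $v$ nontrivial on $L$, and let $m\ge1$. Suppose that either*

*(a) $L$ is a separable algebraic extension of $K^h$ of countably infinite degree, or*

*(b) $L=K(t)$ is a Gauss extension.*

*Then $v$ has an immediate extension from $L$ to the rational function field $L(x_1,\dots,x_m)$. In case (a) it can be chosen with $L\subseteq K(x_1)^h$, so that $(vL,Lv)$ is realized over $K$ in $m$ variables.*

*Proof.* In case (a), replacing $K$ by $K^h$ does not change $K(x_1)^h$, so we assume that $K$ is henselian.

Put $R=L$ in case (a) and $R=K[t]$ in case (b). Then $R$ has countable dimension over $K$, and its fraction field is $L$. Every element of $vL$ is exceeded by some $vc$ with $0\ne c\in R$. In case (a) we may take $c\in K$.

Write $X=(X_1,\dots,X_m)$. The value of a tuple means the minimum of the values of its coordinates. In Steps 1 and 2, $V$ is a finite-dimensional $K$-subspace of $R[X]$.

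**Step 1: making evaluation injective.** *Let $b\in R^m$ and $0\ne c\in R$, and let $N\geq 2$ exceed the degrees of all polynomials in $V$. There is $u\in R$ with $vu\ge0$ such that evaluation at*
$$b+c\,(u,u^N,\dots,u^{N^{m-1}})$$
*is injective on $V$. In case (a), we may require $K(u)$ to contain a given element of $L$.*

For $f\in V$, put
$$g_f(T)=f\big(b+c\,(T,T^N,\dots,T^{N^{m-1}})\big)\in R[T].$$
If $f\ne0$, then $f(b+cX)$ is nonzero of degree less than $N$. By uniqueness of base $N$ expansions, $g_f\ne0$. Since $V$ is finite-dimensional, the $g_f$ have degree at most some $d$, and their coefficients lie in a finite-dimensional $K$-subspace $C\subseteq R$.

In case (a), choose a finite subextension of $L|K$ that contains $C$ and the given element and has degree greater than $d$ over $K(C)$. Let $u$ be a primitive element of it over $K$, scaled by an element of $K^\times$ so that $vu\ge0$.

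In case (b), take $u=t^M$, where $M\geq 1$ exceeds the $t$-degrees of all elements of $C$.

In both cases $g_f(u)\ne0$ whenever $f\ne0$, as required.

**Step 2: stability.** *Suppose evaluation at $b\in R^m$ is injective on $V$. There is $\gamma\in vL$ such that*
$$f(z)\sim f(b)\qquad\text{for all }0\ne f\in V\text{ and all }z\in R^m\text{ with }v(z-b)>\gamma.$$

Let $U=\{f(b):f\in V\}$. We first show that every nonzero $K$-linear form $\lambda:U\to K$ satisfies
$$v\lambda(y)\ge vy+\delta\qquad(y\in U)\tag{1}$$
for some $\delta\in vL$.

In case (a), the trace form of the finite separable extension $K(U)|K$ is nondegenerate. Hence $\lambda(y)=\operatorname{Tr}(ey)$ for some $e\in K(U)^\times$. All conjugates of $ey$ have the same value, so (1) holds with $\delta=ve$.

In case (b), $\lambda$ is a finite linear combination of the coefficient forms $y=\sum c_jt^j\mapsto c_j$. These satisfy $vc_j\ge vy-j\,vt$, which gives (1).

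Now take a basis $f_1,\dots,f_r$ of $V$. The elements $f_j(b)$ form a basis of $U$. Let $\lambda_1,\dots,\lambda_r$ be the dual basis, and choose one $\delta$ for which all of them satisfy (1). Every $f\in V$ equals $\sum_j\lambda_j(f(b))f_j$, so
$$f(z)-f(b)=\sum_{j=1}^r\lambda_j(f(b))\,\big(f_j(z)-f_j(b)\big).\tag{2}$$
By continuity of the finitely many polynomials $f_j$, there is $\gamma\in vL$ such that $v(z-b)>\gamma$ implies $v(f_j(z)-f_j(b))>-\delta$ for all $j$. For $f\ne0$, every term of (2) then has value greater than $vf(b)$. This proves Step 2.

**Step 3: the limit.** Write $R[X]$ as the union of finite-dimensional $K$-subspaces $V_1\subseteq V_2\subseteq\cdots$. In case (a), also write $L=K(a_1,a_2,\dots)$.

Start with $b_0=0\in R^m$ and $\gamma_0=0$. Given $b_{i-1}$ and $\gamma_{i-1}$, choose $0\ne c_i\in R$ with $vc_i>\gamma_{i-1}$. Step 1 gives $u_i$ with $vu_i\geq 0$ such that evaluation at
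$$b_i=b_{i-1}+c_i\,(u_i,u_i^{N_i},\dots,u_i^{N_i^{m-1}})$$
is injective on $V_i$. Choose $\gamma_i\ge\gamma_{i-1}$ as in Step 2 for $V_i$ and $b_i$. In case (a) we make these choices so that also
$$c_i\in K,\qquad a_i\in K(u_i),\qquad \gamma_i\ge\kappa_K(\beta_i),$$
where $\beta_i$ is the first coordinate of $b_i$.

For $j\ge i$ we have $v(b_j-b_i)>\gamma_i$. Therefore
$$f(b_j)\sim f(b_i)\qquad(0\ne f\in V_i,\ j\ge i).\tag{3}$$
So for each nonzero $f\in R[X]$, the value $vf(b_j)$ is eventually constant and finite. For a tuple $x=(x_1,\dots,x_m)$ of indeterminates, define
$$vf(x):=vf(b_j)\qquad(j\gg0).$$
The valuation axioms are inherited from $L$. We obtain a valuation on the fraction field $L(x)$ of $R[x]$ that extends the valuation of $L$.

Apply the definition to $f-f(b_i)$. By (3), it gives $f(x)\sim f(b_i)\in L$ for $0\ne f\in V_i$. Taking quotients, we see that $L(x)|L$ is immediate.

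In case (a) we also have $v(x_1-\beta_i)>\gamma_i$, so $\beta_i\in K(x_1)^h$ by Lemma 3. Hence $K(x_1)^h$ contains every $u_i=(\beta_i-\beta_{i-1})/c_i$, and therefore every $a_i$. Thus
$$K(x)\subseteq L(x)\subseteq K(x)^h.$$
By (F2), $K(x)$ has value group $vL$ and residue field $Lv$. ∎

## 4. Two elementary lemmas

**Lemma 5.** *Let $(E,v)$ be nontrivially valued. Let $\Gamma/vE$ be a countable torsion group and $k|Ev$ a countably generated algebraic extension. There is a separable algebraic extension $(L|E,v)$ of at most countable degree with $vL=\Gamma$ and $Lv=k$. If $\Gamma/vE$ and $k|Ev$ are finite, we can take $[L:E]=(\Gamma:vE)[k:Ev]$.*

*Proof.* View $\Gamma$ inside the divisible hull of $vE$. We adjoin generators of $\Gamma$ and $k$ one at a time and take the union. It suffices to describe one step of each kind.

To adjoin $\alpha\in\Gamma$ of order $d\ge2$ modulo $vE$, take
$$g=T^d+\varepsilon T-c,\qquad c,\varepsilon\in E^\times,\quad vc=d\alpha,\quad v\varepsilon>(d-1)\alpha.$$
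A root $a$ of $g$ has value $\alpha$, since otherwise $a^d$ or $c$ would be the unique term of least value in $g(a)$.

To adjoin $\zeta\in k$ of degree $d\ge2$ over $Ev$, lift its minimal polynomial to a monic polynomial $g$ over the valuation ring of $E$. Since $v$ is nontrivial, we can make the linear coefficient of $g$ nonzero. A root $a$ of $g$ is integral. Its residue is conjugate to $\zeta$, and we identify it with $\zeta$.

In both cases (F1) gives
$$d\ge[E(a):E]\ge(vE(a):vE)\,[E(a)v:Ev]\ge d.$$
So the value group and residue field of $E(a)$ are $(vE+\mathbb Z\alpha,Ev)$ in the first case and $(vE,Ev(\zeta))$ in the second. Moreover $g$ is irreducible, and it is separable because $g'\ne0$. The degree formula follows by multiplicativity. ∎

**Lemma 6.** *Let $(E,v)$ be nontrivially valued, and let $\Gamma_0/vE$ and $k_0|Ev$ be finite.*

*(i) The pairs $(\Gamma_0\oplus\mathbb Z,k_0)$ and $(\Gamma_0,k_0(\zeta))$ are realized over $E$ in one variable. Here $\Gamma_0\oplus\mathbb Z$ carries any ordering extending that of $\Gamma_0$, and $\zeta$ is transcendental over $k_0$.*

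*(ii) If $E$ has an immediate extension of transcendence degree at least $m\ge1$, then $(\Gamma_0,k_0)$ is realized over $E$ in $m$ variables.*

*Proof.* Lemma 5 gives a finite separable extension $L=E(a)$ with $vL=\Gamma_0$, $Lv=k_0$ and $[L:E]=(\Gamma_0:vE)[k_0:Ev]$. We first realize the required pair on a rational function field $L(y)$, where $y=(y_1,\dots,y_m)$.

For (i), take $m=1$ and a Gauss extension of $L$.

For (ii), take an immediate rational function field $M=E(y)$. Extend its valuation to $\tilde E(y)$. After composing with an automorphism of $\tilde E|E$, extended so as to fix $y$, we may assume that it agrees with $v$ on $L$. Now
$$[L(y):M]=[L:E]=(\Gamma_0:vM)\,[k_0:Mv].$$
By (F1), the inclusions $\Gamma_0\subseteq vL(y)$ and $k_0\subseteq L(y)v$ are equalities.

It remains to descend to $E$. Replacing $y_1$ by $cy_1$ or $c/y_1$ for a suitable $c\in E^\times$, we may assume $vy_1>\kappa_E(a)$. The tuple $x=(a+y_1,y_2,\dots,y_m)$ is algebraically independent over $E$, and $a\in E(x)^h$ by Lemma 3. Hence
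$$E(x)\subseteq L(y)\subseteq E(x)^h.$$
So $E(x)$ has the same value group and residue field as $L(y)$. ∎

## 5. Proof of Theorem 1

Choose positive $\alpha_1,\dots,\alpha_\rho\in\Gamma$ that are rationally independent modulo $vK$, and a transcendence basis $\zeta_1,\dots,\zeta_\tau$ of $k|Kv$. For $r\le\rho$ and $s\le\tau$, successive Gauss extensions give a rational function field $E_{r,s}$ over $K$ in $r+s$ variables with
$$vE_{r,s}=vK\oplus\mathbb Z\alpha_1\oplus\dots\oplus\mathbb Z\alpha_r,\qquad E_{r,s}v=Kv(\zeta_1,\dots,\zeta_s).$$
It suffices to realize $(\Gamma,k)$ over some $E_{r,s}$ in $n-r-s$ variables. The valuation of $E_{\rho,s}$ is nontrivial, because $\Gamma\ne0$ and $\Gamma/vE_{\rho,s}$ is torsion.

**Suppose $n>\rho+\tau$.** Put $E=E_{\rho,\tau}$ and $m=n-\rho-\tau$.

1. *One of $\Gamma/vE$ and $k|Ev$ is infinite.* Lemma 5, applied to $E^h$, gives $L$ with $vL=\Gamma$ and $Lv=k$. By (F1), $L|E^h$ is infinite. Proposition 4(a) realizes $(\Gamma,k)$ over $E$ in $m$ variables.

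2. *Both are finite and $\rho+\tau>0$.* Then $E$ is a Gauss extension of a subfield. By Proposition 4(b), it has an immediate extension of transcendence degree $m$. Apply Lemma 6(ii).

3. *Both are finite and $\rho=\tau=0$.* Then $E=K$ and A fails, so (B4) holds. Under its first alternative, apply Lemma 6(ii). Under the second, take a subextension of $L_0|K^h$ of countably infinite degree. Enlarge it by Lemma 5 to a field $L$ with $vL=\Gamma$ and $Lv=k$, and apply Proposition 4(a).

**Suppose $n=\rho+\tau$.** Then B holds.

4. *The field $k=k_1(\zeta)$ is ruled.* Choose $\zeta_1,\dots,\zeta_{\tau-1}$ in $k_1$, and put $E=E_{\rho,\tau-1}$. Both $\Gamma/vE$ and $k_1|Ev$ are finite. Apply Lemma 6(i).

5. *The field $k$ is not ruled.* By (B3), $\rho\ge1$. Put $E=E_{\rho-1,\tau}$. Then $k|Ev$ is finite, and $\Gamma/vE$ is finitely generated of rational rank one. Hence $\Gamma=\Gamma_0\oplus\mathbb Z\gamma$ with $\Gamma_0/vE$ finite. If $v$ is nontrivial on $E$, apply Lemma 6(i).

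   Otherwise $v$ is trivial on $K$, $\rho=1$ and $\Gamma\cong\mathbb Z$. By (B2), we can choose the $\zeta_j$ so that $k$ is simple algebraic over $Ev\cong E$, say $k\cong E[x]/(g)$. The $g$-adic valuation of $E(x)$ realizes $(\Gamma,k)$. ∎

## 6. Proof of Theorem 2

Extend $v$ to $\tilde K$ and put $L=K_1^h$. Let $a_1,a_2,\dots$ be an infinite list of nonzero elements generating $K_1$ over $K$, with repetitions allowed. Rescale them successively by elements of $K^\times$ so that
$$va_{i+1}>\max\{va_i,\kappa_K(b_i)\},\qquad\text{where } b_i=a_1+\dots+a_i.$$
Then $v(b_j-b_i)=va_{i+1}$ for $j>i$. In particular, the $b_j$ are distinct.

Fix a nonprincipal ultrafilter on $\mathbb N$, and let $L^*\subseteq\tilde K^*$ be the ultrapowers of these valued fields. We embed $\tilde K$ by constant sequences. The field $\tilde K^*$ is algebraically closed, and $L^*$ is henselian because Hensel's lemma can be applied coordinatewise.

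Let $x\in L^*$ be the class of $(b_j)_j$. Since the $b_j$ are distinct, $x\notin\tilde K$, so $x$ is transcendental over $K$. Take $\widetilde{K(x)}$ inside $\tilde K^*$, with the induced valuation.

We have $v(x-b_i)=va_{i+1}>\kappa_K(b_i)$. By Lemma 3, $K(x)^h$ contains every $b_i$, and hence contains $K_1$. By (F2),
$$L\subseteq K(x)^h\subseteq L^*.$$
A constant sequence represents an element of $L^*$ only if its entry lies in $L$. Thus $L^*\cap\tilde K=L$, and so $K(x)^h\cap\tilde K=L$. ∎
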